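\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[2-local homomorphisms and weak-2-local derivations]{2-local homomorphisms and weak-2-local derivations on C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{2-local homomorphisms; 2-local automorphisms; weak-2-local derivations; Banach bimodules}

\subjclass[2020]{47B49, 46L05, 46L57, 47B47, 46H40}

\begin{abstract}
We prove that every 2-local bounded homomorphism from a C$^*$-algebra into a Banach algebra is a bounded linear homomorphism. No symmetry, separability or uniform bound is assumed. In particular, 2-local automorphisms of arbitrary C$^*$-algebras are linear and multiplicative, and every 2-local derivation from a C$^*$-algebra into a Banach bimodule is a derivation. We also determine when the last statement holds for weak-2-local derivations: every weak-2-local derivation from a C$^*$-algebra $A$ into every Banach $A$-bimodule is a derivation if and only if the character space of $A$ is scattered.
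\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal S$ be a set of linear maps between complex Banach spaces $X$ and $Y$, and let $\Delta:X\to Y$ be an arbitrary mapping. One says that $\Delta$ is a \emph{2-local $\mathcal S$ map} if at any two points it coincides with some member of $\mathcal S$. It is a \emph{weak-2-local $\mathcal S$ map} if, given $x,y\in X$ and $\phi\in Y^*$, some $T\in\mathcal S$ satisfies $\phi\Delta(x)=\phi T(x)$ and $\phi\Delta(y)=\phi T(y)$. The subject goes back to the Kowalski--S{\l}odkowski theorem \cite{KS}, which implies that 2-local homomorphisms from a Banach algebra into $\C$ are linear and multiplicative, and to \v{S}emrl's work on $B(H)$ \cite{Semrl}.\smallskip

Cabello and Peralta \cite[Theorem 2.5]{CP1} showed that a weak-2-local $\mathcal S$ map between C$^*$-algebras is linear as soon as the members of $\mathcal S$ are \emph{symmetric}, that is, preserve the involution. They deduced that 2-local $^*$-homomorphisms are $^*$-homomorphisms and that weak-2-local $^*$-derivations are $^*$-derivations. Symmetry cannot simply be deleted from their theorem, because every homogeneous mapping is 2-local linear. The question is whether it can be deleted for the two classes to which the theorem was applied, homomorphisms and derivations. The known results include the following:

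\begin{itemize}
\item Peralta \cite{Pe} proved that a 2-local homomorphism between C$^*$-algebras is multiplicative if it is assumed to be linear and bounded;

\item Ayupov, Kudaybergenov and Kalandarov \cite{AKK} showed that 2-local automorphisms of AW$^*$-algebras without finite type I summands are automorphisms. Tian and Xu \cite[Theorem C]{TX} have recently done so for separable C$^*$-algebras;

\item 2-local derivations of a von Neumann algebra into itself are derivations, by a theorem of Ayupov and Kudaybergenov \cite{AK}. Huang, Li and Li \cite{HLL} have extended this to all C$^*$-algebras, as part of a result on 2-locally spatial self-maps of Banach $^*$-algebras of operators;

\item Tian and Xu \cite[Theorem A]{TX} proved that every weak-2-local derivation of a C$^*$-algebra into itself is a derivation. This answers a question from \cite{CP2};

\item For values in a bimodule there are positive results when the algebra and the module are $n\times n$ matrices with $n\geq3$ (see, for instance, \cite{HLAH}).
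\end{itemize}

The theorems of \cite{TX} and \cite{HLL} are proved by testing $\Delta$ against suitable pure states, a tool that is missing when the values lie in a general Banach algebra or bimodule. Yet this is the natural range of the problem: Johnson \cite{John01} proved that \emph{linear} local derivations from a C$^*$-algebra into any Banach bimodule are derivations. We are thus led to the following questions.

\begin{problem}\label{p1} Is every 2-local bounded homomorphism from a C$^*$-algebra into a Banach algebra linear and multiplicative?
\end{problem}

\begin{problem}\label{p2} Is every 2-local derivation from a C$^*$-algebra into a Banach bimodule a derivation? Is the same true of weak-2-local derivations?
\end{problem}

In Problem \ref{p1}, $\mathcal S$ is the set of all bounded homomorphisms. The mapping $\Delta$ is not assumed to be bounded, and the norms of the interpolating homomorphisms may depend arbitrarily on the pair of points.\smallskip

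We solve both problems. Our main result, Theorem \ref{t main}, states that \emph{every 2-local bounded homomorphism from a C$^*$-algebra into a Banach algebra is a bounded linear homomorphism}. It contains the theorem of Cabello and Peralta on 2-local $^*$-homomorphisms. It removes separability from the linearity and multiplicativity assertions of \cite[Theorem C]{TX} (Corollary \ref{c aut}), and it yields the 2-local version of Johnson's theorem (Corollary \ref{c johnson}). The statement fails for weak-2-local homomorphisms, for Jordan homomorphisms and, under the continuum hypothesis, for discontinuous homomorphisms (Remarks \ref{r weak}--\ref{r CH}). In the first two cases the symmetry hypothesis of \cite{CP1} is therefore indispensable.\smallskip

The weak form of Problem \ref{p2} has a different answer. Theorem \ref{t weak} shows that \emph{all weak-2-local derivations from $A$ into Banach $A$-bimodules are derivations if and only if the character space of $A$ is scattered}. So the answer is positive for simple C$^*$-algebras and for $B(H)$, and negative for $C[0,1]$ and $\ell^\infty$. The method also gives a new proof of \cite[Theorem A]{TX}.\smallskip

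As in \cite{CP1}, the linearity of a 2-local homomorphism is reduced to the identity $\Delta(h+ik)=\Delta(h)+i\Delta(k)$ for self-adjoint $h,k$. In \cite{CP1} that identity comes from separating real and imaginary parts. Here we consider the ideal $J$ generated by $hk-kh$. Modulo $J$, the identity follows from a commutation property and Liouville's theorem. On $J$, it follows from a projective argument with the ranges of the elements $\Delta(a)$.

\subsection{Notation and background}

Let $A$ be a unital C$^*$-algebra. For $a,b\in A$ we put $[a]=\overline{aA}$ and $a\vee b=aa^*+bb^*$, so that $[aa^*]=[a]$ and $[a\vee b]=\overline{aA+bA}$. For $\eps>0$, let $\psi_\eps$ be the continuous function which is $0$ on $[0,\eps]$, affine on $[\eps,2\eps]$ and $1$ on $[2\eps,\infty)$. By the \emph{mirror} of a statement we mean the same statement for the opposite algebras. We use the following facts (see \cite{Ped} for the general theory).

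\begin{enumerate}[(F1)]
\item If $h,k\geq0$, then $h,k\in[h+ik]$. Indeed, a closed right ideal is determined by the states that vanish on it, and a state that vanishes at $h+ik$ vanishes on $[h]$ and $[k]$.
\item If $J_0$ is a two-sided ideal, not necessarily closed, and $0\leq j\in\overline{J_0}$, then $\psi_\eps(j)\in J_0$. Indeed, take $a\in J_0$ with $\|j-a\|<\eps$ and put $m=\max(j,\eps)^{-1}$. Then $1-(j-a)m$ is invertible and $(1-(j-a)m)\psi_\eps(j)=am\psi_\eps(j)$.
\item A seminorm on $A$ is continuous if it is continuous on each C$^*$-subalgebra generated by one self-adjoint element (Cuntz \cite{Cuntz}).
\item Derivations from a C$^*$-algebra into a Banach bimodule are bounded (Ringrose \cite{Ring}).
\end{enumerate}

The next lemma is known (compare \cite{John01,ABEV}). We include its short proof.

\begin{lemma}\label{l diag} Let $K\subset\mathbb R$ be compact, let $\iota(t)=t$, and let $V$ be a bounded bilinear map from $C(K)\times C(K)$ into a Banach space. If $V(f,g)=0$ whenever $f$ and $g$ have disjoint supports, then $V(\iota,1)=V(1,\iota)$.
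\end{lemma}

\begin{proof} Let $f_j(t)=\max\{0,1-|nt-j|\}$ for $j\in\mathbb Z$. Then $V(\iota,1)-V(1,\iota)$ equals
$$\sum_{|r|\leq2}\sum_j\Big(V\big((\iota-\tfrac jn)f_j,f_{j+r}\big)-V\big(f_j,(\iota-\tfrac jn)f_{j+r}\big)\Big).$$
A finite sum $\sum_jV(a_j,b_j)$ is the average of $V(\sum\theta_ja_j,\sum\theta_jb_j)$ over all signs $\theta_j=\pm1$. Hence the displayed expression has norm at most $20\|V\|/n$, for every $n$.
\end{proof}

\section{2-local homomorphisms}

We start with two notions that replace orthogonal projections and matrix units, which a C$^*$-algebra need not contain. Let $A$ be a unital C$^*$-algebra. A pair $(v,w)$ of elements of $A$ is \emph{separated} if there is $p\in A$ with $pv=v$ and $pw=0$. It is a \emph{frame} if $Av=Aw$ and, writing $E$ for this left ideal, $y\mapsto(yv,yw)$ maps $A$ onto $E\times E$. Equivalently, $w\in Av$ and there are $p,q\in A$ with
\begin{equation}\label{e frame} pv=v,\quad pw=0,\quad qv=0,\quad qw=v.\end{equation}
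Both notions are symmetric in $v$ and $w$, and every frame is separated.

\begin{lemma}\label{l frames} Let $A$ be a unital C$^*$-algebra.
\begin{enumerate}[$(a)$]
\item If $(v,w)$ is a frame and $\alpha\delta\neq\beta\gamma$, then $(\alpha v+\beta w,\gamma v+\delta w)$ is a frame with the same $E$.
\item If $(v,w)$ is a frame and $a,b\in E$, then $(v+ta,w+tb)$ is a frame with the same $E$ for all sufficiently small scalars $t$.
\item Let $\rho$ be an irreducible $^*$-representation, and suppose that none of $\rho(x_1),\dots,\rho(x_n)$ is a scalar. Then there is $v\in A$ such that $\rho(v)\neq0$ and all the pairs $(v,x_lv)$ are frames.
\end{enumerate}
\end{lemma}

\begin{proof} $(a)$ is clear. For $(b)$, choose $y$ with $yv=a$ and $yw=b$, and note that multiplication on the left by the invertible element $1+ty$ preserves frames.\smallskip

$(c)$ The non-eigenvectors of a non-scalar operator form a dense open set. So there is a vector $\xi\ne0$ with $\rho(x_l)\xi\notin\C\xi$ for all $l$. By Kadison's transitivity theorem there are $p_l,q_l\in A$ such that all entries of
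$$m_l=\begin{pmatrix}p_l-1&p_lx_l\\ q_l&q_lx_l-1\end{pmatrix}\in M_2(A)$$
annihilate $\xi$. Let $c$ be the sum of the elements $m^*m$, where $m$ runs through the entries of all the $m_l$. Put $v=1-\psi_\eps(c)$ and $e=1-\psi_{2\eps}(c)$. Then $\rho(v)\xi=\xi$, $ev=v$, and $\|me\|^2\leq\|ece\|\leq4\eps$ for each entry $m$. For small $\eps$ the matrices $S_l=1+m_l\operatorname{diag}(e,e)$ are therefore invertible, and
$$\begin{pmatrix}p_l\\ q_l\end{pmatrix}\begin{pmatrix}v&x_lv\end{pmatrix}=(1+m_l)\operatorname{diag}(v,v)=S_l\operatorname{diag}(v,v).$$
Multiplying on the left by $S_l^{-1}$ gives \eqref{e frame} with $w=x_lv$.
\end{proof}

Until Theorem \ref{t main}, $\Delta:A\to B$ is a 2-local bounded homomorphism from a C$^*$-algebra into a Banach algebra, and $\pi_{x,y}$ is a bounded homomorphism that agrees with $\Delta$ at $x$ and $y$. After adjoining units to $A$ and $B$ and setting $\Delta(x+\lambda1)=\Delta(x)+\lambda1$, we may assume that the algebras and all the $\pi_{x,y}$ are unital. For $a\in A$ we consider the closed right ideal
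$$R(a)=\overline{\Delta(a)B}.$$

\begin{lemma}\label{l basic} The following statements hold.
\begin{enumerate}[$(a)$]
\item A bounded unital homomorphism that agrees with $\Delta$ at $x$ agrees with $\Delta$ on the closed unital subalgebra generated by $x$. In particular, $\Delta$ is a bounded homomorphism on that subalgebra, and $\Delta(\lambda x+\mu1)=\lambda\Delta(x)+\mu1$.
\item If $ab=0$, then $\Delta(a)\Delta(b)=0$. If $b\in[a]$, then $R(b)\subseteq R(a)$.
\item If $a\geq0$ and $g\in R(a)$, then $\Delta(\psi_\eps(a))g\to g$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof} For $(a)$, let $y$ belong to the subalgebra. The given homomorphism and $\pi_{x,y}$ agree at $x$, hence at $y$. For $(b)$, use $\pi_{a,b}$. By $(a)$, the elements $\Delta(\psi_\eps(a))$ are bounded and $\Delta(\psi_\eps(a))\Delta(a)\to\Delta(a)$, which gives $(c)$.
\end{proof}

We may prescribe only two values at a time. The next two lemmas obtain more by encoding two right ideals in a single element.

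\begin{lemma}\label{l sep} Let $(v,w)$ be a separated pair.
\begin{enumerate}[$(a)$]
\item $R(v)\cap R(w)=\{0\}$, and $R(v)+R(w)$ is closed and contains $R(v+w)$.
\item If $xv\in[w]$, then $\Delta(x)R(v)\subseteq R(w)$.
\item For each $v'\in Aw$ there is $y\in A$ such that $yw\in[v']$ and
$$R(v\vee v')\subseteq\overline{R(v)+\Delta(y)R(w)}.$$
\end{enumerate}
\end{lemma}

\begin{proof} Let $pv=v$ and $pw=0$. The element $S=p^*p+(1-p)^*(1-p)\geq\frac12$ is invertible and $v^*Sw=0$. Put $a=vv^*S$ and $b=ww^*S$. Conjugation by $S^{1/2}$ turns $a$ and $b$ into orthogonal positive elements, so both belong to the closed subalgebra generated by $a-b$. Moreover $[a]=[v]$ and $[b]=[w]$. By Lemma \ref{l basic}, for any $x\in A$ the homomorphism $\pi=\pi_{x,a-b}$ satisfies
\begin{equation}\label{e code} \pi(x)=\Delta(x),\qquad\overline{\pi(v)B}=R(v),\qquad\overline{\pi(w)B}=R(w).\end{equation}
This proves $(b)$. Taking $x=v+w$ gives $R(v+w)\subseteq\overline{R(v)+R(w)}$. Since left multiplication by $\Delta(p)$ is the identity on $R(v)$ and zero on $R(w)$, $(a)$ follows.\smallskip

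$(c)$ Put $y=vv^*p+v'w^*(1-p)$. Then $yv=vv^*v$ and $yw=v'w^*w$. Hence $[yv]=[v]$ and, as $v'\in Aw$, $[yw]=[v']$. It follows that $[y]=[v\vee v']=\overline{yvA+ywA}$. Now use \eqref{e code} with $x=y$. We have $\pi(yv)B\subseteq R(v)$ and $\pi(yw)B\subseteq\Delta(y)R(w)$, so $\Delta(y)=\pi(y)$ lies in the closed right ideal $\overline{R(v)+\Delta(y)R(w)}$.
\end{proof}

\begin{lemma}\label{l join} For all $x,v\in A$ we have $\Delta(x)R(v)\subseteq R(v\vee xv)$.
\end{lemma}

\begin{proof} By Lemma \ref{l basic}$(c)$, it suffices to consider $g\in\Delta(\psi_{2\eps}(vv^*))B$. The positive contraction $e=\psi_\eps(vv^*)\in[v]$ satisfies $\Delta(e)g=g$. Choose $t>0$ such that $m=t\,xex^*$ has norm at most $\frac12$, and put
$$c=(1-e)^{1/2},\qquad w=e+cmc.$$
Since $1-w=c(1-m)c$, the elements $1-w$ and $1-e$ generate the same closed left ideal. So for every bounded unital homomorphism $\pi$, the equalities $\pi(e)g=g$ and $\pi(w)g=g$ are equivalent. Using $\pi_{e,w}$ we get $\Delta(w)g=g$. Using $\pi=\pi_{x,w}$ we then get $\pi(e)g=g$.

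As $1-c\in[e]$, we have $[w]=\overline{eA+cxeA}=\overline{eA+xeA}\subseteq[v\vee xv]$. Therefore
$$\Delta(x)g=\pi(xe)g\in\overline{\pi(w)B}=R(w)\subseteq R(v\vee xv).\qedhere$$
\end{proof}

We call a closed right ideal $M$ of $B$ \emph{invariant} if $\Delta(x)M\subseteq M$ for all $x\in A$. For a closed two-sided ideal $J$ of $A$, let $R(J)$ be the union of the $R(j)$ with $0\leq j\in J$. Any countable subset of $J$ is contained in $[j]$ for one such $j$. Hence $R(J)$ is a closed right ideal containing $\Delta(J)$, and it is invariant by Lemma \ref{l join}.

\begin{lemma}\label{l liouville} Let $M$ be an invariant closed right ideal of $B$.
\begin{enumerate}[$(a)$]
\item Let $h,k\in A$ be self-adjoint and $x=h+ik$. If the commutators of $\Delta(h)$, $\Delta(k)$ and $\Delta(x)$ with each other belong to $M$, then $\Delta(x)-\Delta(h)-i\Delta(k)\in M$.
\item The set $N_M=\{a\in A:\Delta(a)\in M\}$ is a right ideal of $A$.
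\end{enumerate}
\end{lemma}

\begin{proof} $(a)$ Put $H=\Delta(h)$, $K=\Delta(k)$, $H'=\pi_{x,k}(h)$ and $K'=\pi_{x,h}(k)$. Then $\Delta(x)=H+iK'=H'+iK$, so
$$u:=\Delta(x)-H-iK=i(K'-K)=H'-H.$$
The elements $H,K,H',K'$ are linear combinations of $\Delta(h),\Delta(k),\Delta(x)$. Thus they act by left multiplication as commuting operators on the Banach space $B/M$. Each of them is the image of a self-adjoint element under a bounded homomorphism, so each of $e^{itH},e^{itK},e^{itH'},e^{itK'}$ is bounded for $t\in\mathbb R$. On $B/M$ we have
$$e^{tu}=e^{itK'}e^{-itK},\qquad e^{itu}=e^{itH'}e^{-itH}.$$
Hence $z\mapsto e^{zu}$ is a bounded entire function with values in the operators on $B/M$. By Liouville's theorem $u$ acts as zero, that is, $u\in M$.\smallskip

$(b)$ If $a\in N_M$, then $[a]\subseteq N_M$ by Lemma \ref{l basic}$(b)$. Given $a,b\in N_M$, the elements $h=aa^*$ and $k=bb^*$ therefore lie in $N_M$. Then $(a)$ applies and gives $h+ik\in N_M$. By (F1), $a+b\in[h+ik]\subseteq N_M$.
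\end{proof}

It is not clear a priori that $\Delta$ induces a mapping on $A/J$. The following substitute is enough.

\begin{proposition}\label{p commute} Let $J$ be a closed ideal of $A$, let $h=h^*\in A$, and suppose that $xh-hx\in J$. Then $\Delta(x)\Delta(h)-\Delta(h)\Delta(x)\in R(J)$.
\end{proposition}

\begin{proof} Let $a=f(h)$ and $b=g(h)$, where $f$ and $g$ are continuous functions on the spectrum of $h$ with disjoint supports. By Lemma \ref{l diag}, applied to $(f,g)\mapsto\Delta(f(h))\Delta(x)\Delta(g(h))+R(J)$, it suffices to show that $\Delta(a)\Delta(x)\Delta(b)\in R(J)$.

Choose a continuous function $e$ of $h$ with $0\leq e\leq1$, $ea=a$ and $eb=0$. Put
$$d=ax(1-e),\qquad w=e+d^*d.$$
Then $d\in J$, because $x$ commutes with $e$ modulo $J$. Also $ed=d$ and $d^2=0$, whence $wd=d$. Finally, $wb=d^*db$.

Let $0<\eps<\frac14$ and $v=1-\psi_\eps(w)$. The pair $(v,d)$ is separated by $1-\psi_{2\eps}(w)$. Write $\psi_\eps(t)=\kappa(t)t$ with $\kappa$ continuous, and put $v'=\kappa(w)d^*d\in Ad$. Then
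$$b=vb+\kappa(w)wb=vb+v'b\in[v\vee v'].$$
Lemma \ref{l sep}$(c)$ and the invariance of $R(J)$ give
$$\Delta(b)\in\overline{R(v)+\Delta(y)R(d)}\subseteq\overline{R(v)+R(J)}$$
for some $y\in A$. Since $\psi_{2\eps}(w)v=0$, we obtain
\begin{equation}\label{e inJ}\Delta(\psi_{2\eps}(w))\Delta(b)\in R(J).\end{equation}

On the other hand, $a=ae$ and $ax=axe+d$ both lie in $\overline{Aw}$. By the mirror of Lemma \ref{l join}, $\Delta(a)\Delta(x)\in\overline{B\Delta(w)}$. The mirror of Lemma \ref{l basic}$(c)$ now yields
$$\Delta(a)\Delta(x)\Delta(b)=\lim_{\eps\to0}\Delta(a)\Delta(x)\Delta(\psi_{2\eps}(w))\Delta(b).$$
This belongs to $R(J)$ by \eqref{e inJ} and invariance.
\end{proof}

We turn to the noncommutative part. The idea of reading a map off from its action on graphs is the classical one from projective geometry.

\begin{lemma}\label{l additive} Suppose that $(v,xv)$, $(v,yv)$ and $(v,(x+y)v)$ are frames. Then $\Delta(x+y)g=\Delta(x)g+\Delta(y)g$ for every $g\in R(v)$.
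\end{lemma}

\begin{proof} We first claim that if $(s,w)$ is a frame, $g\in R(s)$ and $zs=z's=w$, then $\Delta(z)g=\Delta(z')g$. The pairs $(s,w)$, $(s,s+w)$ and $(w,s+w)$ are separated. By Lemma \ref{l sep}$(b)$, $\Delta(z)g\in R(w)$ and $g+\Delta(z)g=\Delta(1+z)g\in R(s+w)$. The same holds for $z'$. So $\Delta(z)g-\Delta(z')g\in R(w)\cap R(s+w)=\{0\}$, as claimed.

Put $v_0=v$, $v_1=xv$ and $v_2=v-xv$. Any two of these form a frame with $E=Av$. By Lemma \ref{l sep}$(a)$, a given $g_0\in R(v)$ can be written as $g_0=g_1+g_2$ with $g_j\in R(v_j)$. Whenever $(v_j,w)$ is a frame, the claim allows us to define
$$F_j(w)=\Delta(z)g_j,\qquad\text{where $z$ is any element with }zv_j=w.$$
The values $zv_1,zv_2\in E$ can be prescribed arbitrarily. Hence
$$F_0(w_1+w_2)=F_1(w_1)+F_2(w_2)$$
whenever the three terms are defined.

Let $a=xv$, $b=yv$, $m=\frac12(a+b)$ and $c=tv$. For large $t$, Lemma \ref{l frames}$(a)$--$(b)$ shows that all the following terms are defined:
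\begin{align*}
F_0(a)&=F_1(c)+F_2(a-c), & F_0(b)&=F_1(c+m-a)+F_2(m-c),\\
F_0(m)&=F_1(c)+F_2(m-c), & F_0(m)&=F_1(c+m-a)+F_2(a-c).
\end{align*}
Adding along the rows, we get $F_0(a)+F_0(b)=2F_0(m)$. This is the required identity, since $\Delta$ is homogeneous.
\end{proof}

\begin{proposition}\label{p ideal} Let $h,k\in A$ be self-adjoint, let $J$ be the closed ideal generated by $hk-kh$, and let $u=\Delta(h+ik)-\Delta(h)-i\Delta(k)$. Then $u\Delta(j)=0=\Delta(j)u$ for all $j\in J$.
\end{proposition}

\begin{proof} Call $v\in A$ \emph{good} if $(v,hv)$, $(v,ikv)$ and $(v,(h+ik)v)$ are frames. Let $M$ be the closed linear span of the right ideals $R(v)$ with $v$ good. By Lemma \ref{l additive}, $uM=\{0\}$.

Let $v$ be good and $x\in A$. By Lemma \ref{l frames}$(b)$ there is $t\neq0$ such that $v'=v+txv$ is good and $(hv,v')$ is a frame. Apply Lemma \ref{l sep}$(c)$ to the pair $(v,hv)$ and the element $v'\in Ahv$. The resulting $y$ satisfies $yhv\in[v']$, so $\Delta(y)R(hv)\subseteq R(v')$ by Lemma \ref{l sep}$(b)$. Consequently
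$$R(v\vee xv)=R(v\vee v')\subseteq\overline{R(v)+R(v')}\subseteq M.$$
This has two consequences. First, $M$ is invariant, by Lemma \ref{l join}. Second, $xv\in N_M$. Since $N_M$ is a right ideal by Lemma \ref{l liouville}$(b)$, it contains the algebraic two-sided ideal $J_0$ generated by the good elements.

If an irreducible $^*$-representation $\rho$ does not vanish on $J$, then $\rho(h)$ and $\rho(k)$ do not commute. Hence none of $\rho(h)$, $\rho(ik)$, $\rho(h+ik)$ is a scalar, and $\rho(J_0)\neq\{0\}$ by Lemma \ref{l frames}$(c)$. Thus $J\subseteq\overline{J_0}$. For $0\leq j\in J$, (F2) gives $\psi_\eps(j)\in N_M$, and Lemma \ref{l basic}$(c)$ gives $R(j)\subseteq M$. So $R(J)\subseteq M$ and $u\Delta(J)=\{0\}$. The other equality is the mirror statement.
\end{proof}

We have now all that is needed for the main theorem.

\begin{theorem}\label{t main} Every 2-local bounded homomorphism from a C$^*$-algebra into a Banach algebra is a bounded linear homomorphism.
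\end{theorem}

\begin{proof} Let $h,k,J,u$ be as in Proposition \ref{p ideal}. The elements $h$, $k$ and $h+ik$ commute modulo $J$. By Proposition \ref{p commute} and Lemma \ref{l liouville}$(a)$, $u\in R(J)$. So $u\in R(j)$ for some positive $j\in J$, and by Proposition \ref{p ideal}
$$u=\lim_{\eps\to0}\Delta(\psi_\eps(j))u=0.$$
Thus $\Delta(h+ik)=\Delta(h)+i\Delta(k)$ for all self-adjoint $h,k$.

We pass to additivity by multiplying by $1+i$, as in the proof of \cite[Theorem 2.5]{CP1}. Put
$$\alpha=\Delta(h+k)-\Delta(h)-\Delta(k),\qquad\beta=\Delta(h-k)-\Delta(h)+\Delta(k).$$
Applying $\Delta$ to $(1+i)(h+ik)=(h-k)+i(h+k)$ gives $\beta+i\alpha=0$. Replacing $k$ by $-k$ gives $\alpha+i\beta=0$. Hence $\alpha=0$, and $\Delta$ is linear. It is bounded by Lemma \ref{l basic}$(a)$ and (F3).

Finally, let $h=h^*$ and $y\in A$. By Lemma \ref{l basic}$(b)$, Lemma \ref{l diag} applies to $V(f,g)=\Delta(f(h))\Delta(g(h)y)$. It gives $\Delta(h)\Delta(y)=\Delta(hy)$, so $\Delta$ is multiplicative.
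\end{proof}

Surjective homomorphisms from a Banach algebra onto a semisimple Banach algebra are bounded \cite{John67}. Therefore:

\begin{corollary}\label{c aut} Every 2-local algebra isomorphism between C$^*$-algebras is an injective bounded linear homomorphism. In particular, a surjective 2-local automorphism of any C$^*$-algebra is an automorphism.\hfill$\Box$
\end{corollary}

Surjectivity is automatic for 2-local automorphisms of separable C$^*$-algebras \cite[Theorem C]{TX}. In general it can fail, even for commutative algebras \cite{Gy}.

\begin{corollary}\label{c johnson} Every 2-local derivation from a C$^*$-algebra $A$ into a Banach $A$-bimodule $X$ is a derivation.
\end{corollary}

\begin{proof} With the product $(a,\xi)(b,\eta)=(ab,a\eta+\xi b)$ and a suitable equivalent norm, $A\oplus X$ is a Banach algebra. A mapping $D:A\to X$ is a derivation if and only if $a\mapsto(a,D(a))$ is a homomorphism, and this homomorphism is bounded by (F4). Apply Theorem \ref{t main} to $a\mapsto(a,\Delta(a))$.
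\end{proof}

The next three remarks show that the hypotheses of Theorem \ref{t main} cannot be relaxed.

\begin{remark}\label{r weak} \emph{Weak-2-local homomorphisms need not be linear.} Let $\Delta:\C^2\to M_3$ be any homogeneous mapping whose values have trace zero, and let $\phi=\operatorname{tr}(C\,\cdot)$. If $C$ is a scalar, then $\phi\Delta=0$ is matched by the zero homomorphism. Otherwise, at two given points $\phi\Delta$ agrees with a linear form $c_1x_1+c_2x_2$. A non-scalar matrix is similar to a matrix with any prescribed diagonal having the same trace \cite{Fill}. So some $sCs^{-1}$ has $c_1,c_2$ as its first two diagonal entries, and the homomorphism $x\mapsto s^{-1}\operatorname{diag}(x_1,x_2,0)s$ matches $\phi\Delta$ at both points.
\end{remark}

\begin{remark}\label{r jordan} \emph{2-local Jordan homomorphisms need not be linear.} Let $W=e_{12}-e_{21}\in M_2$, so that $xW+Wx^t=\operatorname{tr}(x)W$. If $\ell$ is a linear form on $M_2/\C1$, then $\ell(x^2)=\operatorname{tr}(x)\ell(x)$. Hence
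$$x\mapsto\begin{pmatrix}x&\ell(x)W\\0&x^t\end{pmatrix}$$
is a Jordan homomorphism from $M_2$ into $M_4$. Replacing $\ell$ by a homogeneous non-additive function on $M_2/\C1$ gives a non-linear 2-local Jordan homomorphism.
\end{remark}

\begin{remark}\label{r CH} \emph{Under the continuum hypothesis, the word ``bounded'' cannot be omitted.} We use Esterle's theorem that, under this hypothesis, every commutative non-unital complex algebra of cardinality $2^{\aleph_0}$ without zero divisors embeds in a Banach algebra (\cite{Est}; see also \cite[\S5.7]{Dales}). The use of algebraic independence below is modelled on \cite{AKA}.

Let $K=\C^{\mathbb N}/\mathcal U$ be the ultrapower field of a free ultrafilter, and let $q:c_0\to K$ be the natural map. Esterle's theorem applies to $\mathcal D=q(c_0)+tK[[t]]$. Each $\C$-linear derivation $\delta$ of $K$ gives a homomorphism $e^{t\delta}q:c_0\to\mathcal D$. For $a=(1/n)$ and $b=(e^{-n})$, the elements $q(a)$ and $q(b)$ are algebraically independent over $\C$. Let $F$ be the algebraic closure of $\C(q(a))$ in $K$, and let $\delta_0$ be the $\C$-linear derivation of $F$ with $\delta_0q(a)=1$.

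Put $\Delta(x)=e^{t\delta_0}q(x)$ if $q(x)\in F$, and $\Delta(x)=q(x)$ otherwise. The derivation $\delta_0$ has an extension to $K$ vanishing at any prescribed element outside $F$. Using such extensions and $\delta=0$, we see that $\Delta$ is a 2-local homomorphism. However, $\Delta(a)+\Delta(b)-\Delta(a+b)=t$.
\end{remark}

\section{Weak-2-local derivations}

In this section $\Delta:A\to X$ is a weak-2-local derivation from a C$^*$-algebra into a Banach $A$-bimodule. We adjoin a unit to $A$, let it act as the identity on $X$, and put $\Delta(x+\lambda1)=\Delta(x)$. This adds one point to the character space $\Omega$ of $A$. So it does not affect whether $\Omega$ is \emph{scattered}, that is, whether every non-empty subset of $\Omega$ has an isolated point. Let $I$ be the closed ideal generated by the commutators, so that $A/I=C(\Omega)$.

The mapping $\Delta$ is homogeneous \cite[Lemma 2.1]{CP1}. By the Hahn--Banach theorem, if $\Phi$ is a bounded linear map on $X$ and $y\in A$, then
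\begin{equation}\label{e local}\Phi D(y)=0\text{ for all derivations }D\quad\Longrightarrow\quad\Phi\Delta(x+y)=\Phi\Delta(x)\ \ (x\in A).\end{equation}

We call $b\in A$ a \emph{column} if it is a member of a frame. The mirror notions are called \emph{row frames} and \emph{rows}. If $(b,w)$ is a frame, so are $(br,wr)$ and $(sb,sw)$ for $r\in A$ and $s$ invertible. Hence the linear span of the columns is a two-sided ideal. Its closure contains $I$, by Lemma \ref{l frames}$(c)$. The same holds for rows.

A mapping $F$ from $A$ into a vector space is \emph{polynomial along} a subspace $G$ if, for some $n$, all its $n$-fold differences with increments in $G$ vanish. If $F$ is also homogeneous, then it is additive on $G$. Indeed, for $x,y\in G$ the function $(j,l)\mapsto F(jx+ly)$ on $\mathbb Z^2$ is a polynomial that is homogeneous of degree one.

Part $(a)$ of the next lemma is a variant of a classical finite difference argument \cite{GO}. Part $(b)$ is an algebraic form of the zero product identity of \cite{ABEV}.

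\begin{lemma}\label{l algebra} The following statements hold.
\begin{enumerate}[$(a)$]
\item Let $F_0=F_1+F_2$, where $F_j$ is polynomial along $G_j$ for $j=0,1,2$. If $G_0+G_1=G_0+G_2=G$, then $F_0$ is polynomial along $G$.
\item Let $a$ be a row, and let $V$ be a bilinear map on $aA\times A$ such that $V(r,y)=0$ whenever $ry=0$. Then $V(ax,y)=V(a,xy)$ for all $x,y\in A$.
\end{enumerate}
\end{lemma}

\begin{proof} $(a)$ The group ring of $(A,+)$ acts on mappings by translations $\tau_y$. Let $\mathfrak m_j$ and $\mathfrak m$ be the ideals generated by the $\tau_y-1$ with $y$ in $G_j$ and $G$, respectively. For some $n$, the ideal $\mathfrak m_0^n+\mathfrak m_1^n\mathfrak m_2^n$ annihilates $F_0$. Since $\mathfrak m=\mathfrak m_0+\mathfrak m_1=\mathfrak m_0+\mathfrak m_2$, we have $\mathfrak m^{2n}\subseteq\mathfrak m_0+\mathfrak m_1^n\mathfrak m_2^n$. So $\mathfrak m^{2n^2}$ annihilates $F_0$.\smallskip

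$(b)$ By the mirror of Lemma \ref{l frames}$(b)$, the elements $x$ for which $(a,ax)$ is a row frame span $A$. For such an $x$, choose $z$ with $az=axz=axy$. The products $ax(y-z)$, $(ax-a)z$ and $a(z-xy)$ vanish. Hence $V(ax,y)=V(ax,z)=V(a,z)=V(a,xy)$.
\end{proof}

\begin{lemma}\label{l one side} Let $a$ be a row, let $L$ be a left ideal of $A$, and let $\Phi$ be a bounded linear map on $X$ with $\Phi(XL)=\{0\}$. Then $x\mapsto\Phi(a\Delta(x))$ is polynomial along $L$, and
$$\Phi(a\Delta(xw))=\Phi(ax\Delta(w))\qquad(x\in A,\ w\in L).$$
\end{lemma}

\begin{proof} If $y\in L$, $ry=0$ and $D$ is a derivation, then $\Phi(rD(y))=-\Phi(D(r)y)=0$. By \eqref{e local},
\begin{equation}\label{e local2}\Phi(r\Delta(x+y))=\Phi(r\Delta(x))\qquad(x\in A,\ y\in L,\ ry=0).\end{equation}
Write $a=a_0=a_1+a_2$, where any two of $a_0,a_1,a_2$ form a row frame. The mapping $F_j(x)=\Phi(a_j\Delta(x))$ is invariant under translations by $G_j=\{y\in L:a_jy=0\}$. For $j=1,2$ there is $p$ with $a_0p=a_0$ and $a_jp=0$. The decomposition $y=(1-p)y+py$ shows that $G_0+G_j=L$. Lemma \ref{l algebra}$(a)$ gives the first assertion.

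It follows that $\Phi(r\Delta(\cdot))$ is linear on $L$ for every $r$ in the span of the rows, and in particular for $r\in aA$. So for $w\in L$ the map $V(r,y)=\Phi(r\Delta(yw))$ is bilinear on $aA\times A$. It vanishes when $ry=0$, by \eqref{e local2}. Lemma \ref{l algebra}$(b)$ gives $V(ax,1)=V(a,x)$.
\end{proof}

By a \emph{defect} of $\Delta$ we mean an element of one of the forms
$$\Delta(x+y)-\Delta(x)-\Delta(y),\qquad\Delta(xy)-x\Delta(y)-\Delta(x)y.$$

\begin{proposition}\label{p defects} Let $\omega$ be a defect of $\Delta$, let $\phi\in X^*$, and let $\chi,\chi'\in\Omega$.
\begin{enumerate}[$(a)$]
\item $I\omega I=\{0\}$.
\item If $\phi(\xi b)=\chi(b)\phi(\xi)$ for all $\xi\in X$ and $b\in A$, then $\phi(I\omega)=\{0\}$.
\item If $\phi(a\xi b)=\chi'(a)\chi(b)\phi(\xi)$ for all $\xi\in X$ and $a,b\in A$, then $\phi(\omega)=0$.
\end{enumerate}
\end{proposition}

\begin{proof} $(a)$ It suffices to show that $a\omega b=0$ for a row $a$ and a column $b$. Write $b=b_0=b_1+b_2$, where any two of $b_0,b_1,b_2$ form a frame, and put $L_j=\{y:yb_j=0\}$. Then $L_0+L_1=L_0+L_2=A$. By Lemma \ref{l one side} with $\Phi(\xi)=\xi b_j$, the mapping $a\Delta(\cdot)b_j$ is polynomial along $L_j$. By Lemma \ref{l algebra}$(a)$, $a\Delta(\cdot)b$ is polynomial along $A$, hence linear. This settles defects of the first kind.

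Now fix $x$. By what we have just proved, $V(w,s)=a(\Delta(xw)-x\Delta(w))s$ is bilinear on $A\times Ab$. It vanishes when $ws=0$, by Lemma \ref{l one side} with $\Phi(\xi)=\xi s$. The mirror of Lemma \ref{l algebra}$(b)$ gives $V(1,yb)=V(y,b)$, that is, $a\Delta(x)yb=a(\Delta(xy)-x\Delta(y))b$.\smallskip

$(b)$ Let $a$ be a row, and apply Lemma \ref{l one side} with $\Phi=\phi$ and $L=\ker\chi$. The mapping $\phi(a\Delta(\cdot))$ is linear on $\ker\chi$ and invariant under translation by scalars, so it is linear on $A$. The expression $\phi\big(a(\Delta(xy)-x\Delta(y)-\Delta(x)y)\big)$ is then linear in $y$. It vanishes for $y\in\ker\chi$ by the lemma, and trivially for $y=1$.\smallskip

$(c)$ The closed ideal $N=\ker\chi\cap\ker\chi'$ is spanned by products of two of its elements. Hence $\phi D$ vanishes on $N+\C1=\ker(\chi-\chi')$ for every derivation $D$. By \eqref{e local} and homogeneity, $\phi\Delta$ is a scalar multiple of $\delta=\chi-\chi'$. Since $\delta$ is linear and $\delta(xy)=\chi'(x)\delta(y)+\delta(x)\chi(y)$, the assertion follows.
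\end{proof}

We shall use two classical facts about a compact Hausdorff space \cite{Rudin,PS}. If it is scattered, then every Radon measure on it is purely atomic. If it is not scattered, then it maps continuously onto $[0,1]$.

\begin{theorem}\label{t weak} For a C$^*$-algebra $A$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item Every weak-2-local derivation from $A$ into a Banach $A$-bimodule is a derivation;
\item Every weak-2-local derivation from $A$ into a Banach $A$-bimodule is linear;
\item The character space of $A$ is scattered (possibly empty).
\end{enumerate}
\end{theorem}

\begin{proof} $(a)\Rightarrow(b)$ is trivial.\smallskip

$(c)\Rightarrow(a)$ For $\phi\in X^*$ and $\chi\in\Omega$, take an approximate unit $(e_\lambda)$ of $\ker\chi$. Define $\phi^\chi(\xi)=\lim\phi(\xi(1-e_\lambda))$, the limit being taken along an ultrafilter that refines the order filter. Then $\phi^\chi(\xi b)=\chi(b)\phi^\chi(\xi)$ for all $b\in A$. If the functional $b\mapsto\phi(\xi b)$ vanishes on $I$, it is a Radon measure on $\Omega$ whose mass at $\chi$ is $\phi^\chi(\xi)$. Since $\Omega$ is scattered,
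\begin{equation}\label{e atoms}\phi(\xi I)=\{0\}\ \text{ and }\ \phi^\chi(\xi)=0\text{ for all }\chi\in\Omega\quad\Longrightarrow\quad\phi(\xi)=0.\end{equation}

Let $\omega$ be a defect. For $a\in I$, Proposition \ref{p defects}$(a)$--$(b)$ allows us to apply \eqref{e atoms} to $\xi=a\omega$ and every $\phi$. Hence $I\omega=\{0\}$, and symmetrically $\omega I=\{0\}$. Next, the mirror of \eqref{e atoms}, applied to the functional $\phi^\chi$, together with Proposition \ref{p defects}$(c)$, gives $\phi^\chi(\omega)=0$ for every $\chi$. Applying \eqref{e atoms} to $\xi=\omega$, we conclude that $\omega=0$. So $\Delta$ is a derivation.\smallskip

$(b)\Rightarrow(c)$ Suppose that $\Omega$ is not scattered, and let $t:\Omega\to[0,1]$ be a continuous surjection. By the Hahn--Banach theorem there is a Radon probability measure $\mu$ on $\Omega$ whose image under $t$ is Lebesgue measure. Fix $\chi_0$ with $t(\chi_0)=0$. Make $X=L^2(\mu)$ a Banach bimodule by $a\cdot\xi=\widehat a\,\xi$ and $\xi\cdot a=\chi_0(a)\xi$. Writing $f_a=\widehat a-\chi_0(a)$, the inner derivations are $D_\xi(a)=f_a\xi$.

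Let $Z_a$ be the union of the (countably many) level sets of $f_a$ that have positive measure, and define
$$\Delta(a)=f_a\,1_{Z_a}.$$
This mapping is homogeneous. Moreover, $\Delta(a)=\Delta(b)$ almost everywhere on $\{f_a=f_b\}$. Indeed, for each scalar $c$ the set $\{f_a=f_b=c\}$ is either null or contained in $Z_a\cap Z_b$, and $Z_a\cup Z_b$ involves only countably many values $c$.

Fix $a,b\in A$ and $\phi\in X^*=L^2(\mu)$. The pairs $(\phi D_\xi(a),\phi D_\xi(b))$ form a linear subspace of $\C^2$. Suppose that the linear form with coefficients $\alpha,-\beta$ annihilates this subspace. Then $\phi=0$ almost everywhere off $\{f_{\alpha a}=f_{\beta b}\}$. Hence $\phi\Delta(\alpha a)=\phi\Delta(\beta b)$, so the form also annihilates $(\phi\Delta(a),\phi\Delta(b))$. This pair therefore lies in the subspace, which means that $\Delta$ is a weak-2-local derivation.

Finally, choose $a,b$ with $\widehat a=t$ and $\widehat b=\min\{t,1-t\}$. Then $\Delta(a)=\Delta(b)=0$, while $\Delta(a+b)=1_{\{t\geq1/2\}}\neq0$. Since $\Delta$ is invariant under translation by scalars, its restriction to the original algebra is not additive either.
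\end{proof}

\begin{corollary} If a C$^*$-algebra $A$ has at most countably many characters, in particular if $A$ is simple or $A=B(H)$, then every weak-2-local derivation from $A$ into a Banach $A$-bimodule is a derivation.\hfill$\Box$
\end{corollary}

\begin{remark} Proposition \ref{p defects}$(a)$ holds for every C$^*$-algebra, and it gives another proof of \cite[Theorem A]{TX}. A derivation $A\to A$ preserves $I$ and induces the zero derivation on the commutative C$^*$-algebra $A/I$. By the Hahn--Banach theorem, a weak-2-local derivation $\Delta:A\to A$ therefore takes its values in $I$. Each defect $\omega$ then lies in $I$ and satisfies $I\omega I=\{0\}$, so it is zero.
\end{remark}

\end{document}
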